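\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\proved}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\proved\par\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title{The Deformation Types of Castelnuovo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the irreducible and the connected components of the moduli
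space of minimal surfaces with birational canonical map and $K^2=3p_g-7$,
for every $p_g\ge 8$. There are two deformation types if
$p_g\equiv 4,5 \pmod 8$ and one otherwise. The number of irreducible
components is $p_g^2/1344+O(p_g)$, and all but $O(p_g)$ of them are
generically non-reduced.
\end{abstract}

\section{Introduction}

A minimal complex surface of general type satisfies Noether's inequality
$K^2\ge 2p_g-4$. If its canonical map is birational onto the image, it
satisfies Castelnuovo's inequality $K^2\ge 3p_g-7$. The extremal case of the
first inequality was settled by Horikawa \cite{Ho2}: for given $p_g$ there is
one deformation type, unless $K^2$ is divisible by $8$, and then there are
two. These pairs became a standard test case in the topology of algebraic
surfaces; the homeomorphic ones have just been shown to be symplectomorphic
\cite{AAK}. This article solves the classification problem for the second
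inequality. Its extremal surfaces are called \emph{Castelnuovo surfaces}.

The projective models of these surfaces go back to Castelnuovo and were
worked out by Harris \cite{Ha}, Miranda \cite{Mi}, and Ashikaga and Konno
\cite{AK}. The first case, that of quintics, is treated in \cite{Ho1}. The
papers \cite{Mi} and \cite{AK} also count moduli and study deformations. The
list of types and the parameter count in Section~\ref{par}, and the main
family with its $5p_g+18$ moduli, should be credited to them. As far as we
know, neither the number of deformation types nor the complete list of
components has been determined. A stratification like the one below was
recently used for threefolds on the Noether line \cite{CHPZ}, where the
number of components grows linearly with $p_g$.

We start from the following structure theorem. (In \cite{AK} it is written
in terms of the bundle $V(-2)$.)

\begin{prop}[{\cite[\S1]{AK}}]\label{structure}
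Let $S$ be a Castelnuovo surface with $p_g\ge 8$, and put $n=p_g+3$. Then
there is a vector bundle $V$ of rank $3$ and degree $n$ on $\PP^1$ and a
section $F$ of $\Sym^4V(-n)$ whose zero locus $X\subset\PP(V)$ has at most
rational double points and has $S$ as its minimal resolution.
\end{prop}

So we have to study families of plane quartics over $\PP^1$, and to decide
how the splitting type of $V$ can change in a deformation.
Section~\ref{prelim} compares these families with the moduli space of
surfaces. In Section~\ref{irred} a dimension count gives the irreducible
components: apart from the main one, they consist of families with a section
of flexes or of hyperflexes. The harder question is which of them are
connected to one another. In Section~\ref{hyper} we show that for
$n\equiv 0,7\pmod 8$ one component is a deformation type of its own. In
Section~\ref{change} we construct deformations that lead out of every
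remaining component except the main one. The most delicate of these merges a
section of hyperflexes with three further hyperflexes lying on a line with
it. The results are collected in Theorem~\ref{main}.

\section{General Preliminaries}\label{prelim}

Throughout, $n=p_g+3\ge 11$ is fixed.

\subsection{Parameter space of quartic fibrations}\label{par}

Let $V$ be a bundle of rank $3$ and degree $n$ on $\PP^1$, let
$\cE=\Sym^4V(-n)$, and let $F\in H^0(\cE)$. We call $(V,F)$ \emph{admissible}
if $X=\{F=0\}\subset\PP(V)$ is a surface with at most rational double points.
Then $f:X\to\PP^1$ is a flat family of plane quartics with smooth general
member. Let $T$ be the tautological class and $\Gamma$ the class of a fibre.
By adjunction
\[ \omega_f=\OO_X(T),\qquad f_*\omega_f=V,\qquad K_X=T-2\Gamma,\qquad
   K_X^2=3n-16. \]

Write $V=\OO(a)\oplus\OO(b)\oplus\OO(c)$ with $a\le b\le c$, and call
$(a,b,c)$ the \emph{type}. Let $t$ be an affine coordinate on $\PP^1$. Choose
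a basis $x,y,z$ of $V$ over the $t$-line such that $t^ax,t^by,t^cz$ is a
basis at infinity. The coefficient of $x^iy^jz^k$ in $F$ is a section of
$\OO(ia+jb+kc-n)$, which we write as a polynomial in $t$. Put
\[ F=zg+\sum_{j=0}^4 f_j\,x^{4-j}y^j,\qquad
   g|_{z=0}=\sum_{j=0}^3 g_j\,x^{3-j}y^j . \]
The $f_j$ are sections of $\OO(d_j)$, where $d_0\le\dots\le d_4$ are
\[ d_0=3a-b-c,\quad d_1=2a-c,\quad d_2=a+b-c,\quad d_3=2b-c,\quad
   d_4=4b-n. \]
We set
\[ \alpha=2a-b,\qquad \beta=d_4=4b-n. \]
Then $g_0$ is a section of $\OO(\alpha)$, and the other coefficients of $g$
lie in line bundles of degree at least $\alpha$.

Admissibility will always be checked by the following criterion.

\begin{lemma}\label{nodes}
Let $X$ be a surface and $Y$ a smooth surface in a smooth threefold. If
$X\setminus Y$ is smooth and $X\cap Y$ is a curve with at most nodes, then
$X$ has at most singularities of type $A_k$.
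\end{lemma}

\begin{proof}
The singular points of $X$ are among the nodes. So they are isolated, and
their equations have a quadratic part of rank at least two.
\end{proof}

\begin{lemma}\label{types}
If the general fibre of $\{F=0\}$ is a smooth quartic, then $\alpha\ge0$ and
$\beta\ge0$. Conversely, every type with $\alpha,\beta\ge0$ carries an
admissible pair.
\end{lemma}

\begin{proof}
If $\beta<0$, then $z$ divides $F$. If $\alpha<0$, every fibre is singular at
$y=z=0$. For the converse take $F=zg+vy^4$ with $g$ and $v$ general. By
Bertini's theorem $X$ is smooth outside $y=0$, and the curve $y=zg=0$ is
nodal.
\end{proof}

In particular
\begin{equation}\label{bound}
 n\le 4b\le 8a .
\end{equation}
Hence $a\ge2$ and $c\ge4$. So $|K_X|$ has no base points, separates the
fibres, and restricts to the complete canonical system on each of them.
Moreover $h^0(K_X)=n-3$ and $h^1(\OO_X)=0$. Thus every admissible pair gives
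a Castelnuovo surface.

Let $\cQ$ be the moduli stack of the fibrations given by admissible pairs,
up to automorphisms of $\PP^1$. It has finite stabilisers. Deforming $f$ is
the same as deforming $(V,F)$, because $V=f_*\omega_f$ and $F$ is the quartic
relation of the relative canonical embedding. Let $\cQ(a,b,c)$ be the locally
closed stratum of a given type. By semicontinuity,
\begin{equation}\label{semi}
 \cQ(a,b,c)\cap\overline{\cQ(a',b',c')}\ne\emptyset
 \quad\Longrightarrow\quad a'\ge a,\quad c'\le c .
\end{equation}
The infinitesimal action on $F$ is a map $\End V\to\cE$. It is injective,
since the general fibre is smooth. Let $\cN$ be its cokernel.

\begin{lemma}\label{dim}
\begin{enumerate}
\item[a)] The stratum $\cQ(a,b,c)$ is irreducible and unirational of
dimension $5n+3+e$, where $e=h^1(\cE)-h^1(\End V)$.
\item[b)] Every component of $\cQ$ has dimension at least $5n+3$.
\item[c)] The tangent space of $\cQ$ at $(V,F)$ has dimension
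$5n+3+h^1(\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi(\cE)=5n+15$ and $\chi(\End V)=9$. The stratum is the quotient
of an open subset of $H^0(\cE)$ by a group of dimension $h^0(\End V)+3$,
which gives a). The versal deformation space of $V$ is smooth of dimension
$h^1(\End V)$, and over it the cohomology of $\cE$ is computed by a two-term
complex of vector bundles. So every component of the space of pairs over it
has dimension at least $h^1(\End V)+\chi(\cE)$, which gives b). The first
order deformations of $(V,F)$ form the space $H^0(\cN)$, which gives c).
\end{proof}

\subsection{Comparison with the moduli space of surfaces}

Let $\cM$ be Gieseker's moduli space \cite{Gi} of canonical models of regular
surfaces with the given $p_g$ and with $K^2=3p_g-7\ge17$. Let
$\cC\subset\cM$ be the locus of Castelnuovo surfaces. It is open, because
being a birational morphism is an open condition on the canonical map.

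A surface in $\cM$ has at most one fibration of genus three. Indeed, for
fibres $C,C'$ of two such fibrations the Hodge index theorem gives
$2(CC')K^2\le 64$. Hence $CC'\le1$, and $CC'=1$ would make $C$ rational. By
Proposition~\ref{structure}, the map $\cQ\to\cC$ is therefore bijective.

\begin{lemma}\label{limit}
Consider a family in $\cM$ over a smooth curve germ $(\Delta,0)$ whose
minimal models $S_s$, $s\ne0$, are Castelnuovo surfaces. Assume that $S_0$ is
a Castelnuovo surface, or that the genus three fibration on the general $S_s$
has a section. Then, after a finite base change, there are a simultaneous
resolution $\cS$ and a morphism $f:\cS\to\PP^1\times\Delta$ which is a genus
three fibration on every $S_s$, including $S_0$.
\end{lemma}

\begin{proof}
After a base change there is a simultaneous resolution, and the fibre class
extends to a line bundle on it. Its restriction $L$ to $S_0$ satisfies
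$L^2=0$, $KL=4$ and $h^0(L)\ge2$. A $(-2)$-curve $E$ with $LE<0$ does not
deform to the nearby surfaces. Flopping it replaces $L$ by its reflection in
$E$ (see \cite{Re}). These reflections generate a finite Weyl group, so we
may assume that $LE\ge0$ for all $(-2)$-curves $E$.

Write $|L|=|P|+B$ with fixed part $B$. From $P^2K^2\le(KP)^2\le16$ we get
$P^2=0$. So $P$ is a multiple of the fibre $C$ of a fibration over $\PP^1$,
and $KC$ is $2$ or $4$.

Suppose $KC=2$. Then $S_0$ has a genus two pencil and is not a Castelnuovo
surface. The index theorem for $2C+L$ gives $4(CL)K^2\le64$, so $CL=0$. Now
$L-2C$ has square zero and is orthogonal to $K$, so it is numerically
trivial. This is impossible if the fibration on $S_s$ has a section.

Hence $KC=4$, $P=C$, and $B$ consists of $(-2)$-curves. In $0=LC+LB$ both
terms are non-negative. So $CB=LC=0$ and $B^2=LB-CB=0$, that is, $B=0$. Then
$h^0(L)=2$, so both sections extend to $\cS$, and they define $f$.
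\end{proof}

Suppose in this situation that the general fibre on $S_0$ is not
hyperelliptic. Put $V=f_*\omega_f$. The kernel of
$\Sym^4V\to f_*\omega_f^4$ is saturated and reflexive of rank one, hence it
is $\OO(n)$. This gives a pair $(V,F)$ over $\PP^1\times\Delta$. Its special
member $F_0$ is non-zero and vanishes on the relative canonical image of
$S_0$. In particular, the general fibre of $\{F_0=0\}$ is a smooth quartic.

\begin{prop}\label{compare}
The map $\cQ\to\cC$ is a homeomorphism. If $a\ge3$, then $X$ is the canonical
model, and its Kuranishi space is the versal deformation space of the
corresponding point of $\cQ$.
\end{prop}

\begin{proof}
If $S_0$ is a Castelnuovo surface, the general fibre on it is not
hyperelliptic. Its relative canonical image is the surface $X$ of
Proposition~\ref{structure}. This has the same class as $\{F_0=0\}$, so the
two coincide. Thus arcs in $\cC$ lift to $\cQ$ after base change, and the
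bijection is closed. If $a\ge3$, then $T-2\Gamma$ is ample and
$H^1(X,f^*T_{\PP^1})=H^0(V^\vee(2))=0$. So $f$ extends to every infinitesimal
deformation of $X$, uniquely up to automorphisms of $\PP^1$.
\end{proof}

By (\ref{bound}), the condition $a\ge3$ is automatic for $p_g\ge14$.

\section{The irreducible components}\label{irred}

\begin{prop}\label{components}
The irreducible components of $\cQ$ are the closures of the strata of the
following types:
\begin{enumerate}
\item[\rm(I)] the balanced type, $c-a\le1$, with $e=0$;
\item[\rm(II)] the type $(a,2a,4a)$ if $n=7a$, with $e=0$;
\item[\rm(III)] the types with $\alpha,\beta\ge0$ and $c>2a+b$, with
$e=2(c-2a-b)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\le4$ be the number of negative $d_j$. Then
$h^1(\cE)=\sum_{j<m}(-d_j-1)$. If $m=0$, then $e=-h^1(\End V)$, which is zero
for the balanced type and negative otherwise.

Let $m\ge1$. Then $d_0<d_4$, so $a<b$. Hence $h^1(\End V)$ is $2(c-a)-3$ if
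$b<c$, and $2(c-a)-2$ if $b=c$. For $m\ge2$ we have $c>2a\ge b$. We obtain
\[
\begin{array}{ll}
 m=1: & e\le 1-a<0,\\
 m=2: & e=b-3a+1\le 1-a<0,\\
 m=3: & e=c-4a=-d_3-2\alpha\le0,\\
 m=4: & e=2(c-2a-b)-1.
\end{array}
\]
For $m=3$ equality means type (II). The inequality $c>2a+b$ implies $c>2b$,
that is, $m=4$. So the listed types are exactly those with $e\ge0$. By
Lemma~\ref{dim}, every component is the closure of one of them.

Conversely, suppose a listed stratum $(a,b,c)$ is not dense in a component.
Then it lies in the closure of a stratum $(a',b',c')$ with $e'>e\ge0$, which
must be of type (III). Since $c-2a-b=2c-a-n$, it follows from (\ref{semi})
that $e'\le 2(c-2a-b)-1$. The right side is $e$ for type (III) and is
negative for types (I) and (II). This is a contradiction.
\end{proof}

\begin{prop}\label{nonreduced}
The stack $\cQ$ is generically smooth along the components {\rm(I)} and
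{\rm(II)}. At a general point of a component {\rm(III)}, the dimension of the
tangent space exceeds the dimension of the component by $\beta$.
\end{prop}

\begin{proof}
The coefficients $f_0,\dots,f_{m-1}$ define a surjection
$\cE\to\bigoplus_{j<m}\OO(d_j)$ whose kernel has no $H^1$. So
$h^1(\cN)=h^1(\cN')$, where $\cN'$ is the cokernel of
$\End V\to\bigoplus_{j<m}\OO(d_j)$. For type (I) we have $m=0$. In the other
cases only the summands $\OO(a-c)$, $\OO(b-c)$, $\OO(a-b)$ of $\End V$
contribute, through $x\partial_zF$, $y\partial_zF$, $x\partial_yF$. The
matrices for (II) and (III) are
\[
\begin{pmatrix} g_0&0&0\\ g_1&g_0&0\\ g_2&g_1&3f_3\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix} g_0&0&0\\ g_1&g_0&0\\ g_2&g_1&0\\ g_3&g_2&4f_4\end{pmatrix}.
\]
For general $F$ the diagonal of the first consists of non-zero constants, so
$\cN'=0$. In the second, $g_0$ and $g_1$ have no common zero. So $\cN'$ modulo
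torsion is the cokernel of the upper left $3\times2$ block. This is a line
bundle of degree
\[ d_0+d_1+d_2-(a-c)-(b-c)=5a-b-c . \]
Therefore $h^1(\cN)=b+c-5a-1=e+\beta$.
\end{proof}

\noindent{\bf Remark:} The non-reduced structure found here belongs to the
deformation space of the canonical model. It is thus of a different kind from
that caused by $(-2)$-curves on the minimal model, as in \cite{Mi} and
\cite{Ca}.

\section{Fibrations with a section of hyperflexes}\label{hyper}

In this section $\alpha=0$, so the type is $(a,2a,5a-\beta)$ and
$n=8a-\beta$. We consider admissible equations
\begin{equation}\label{hf}
 F_0=zg+vy^4 .
\end{equation}
If $\beta<a$, then $d_3<0$ and every equation has this form. As the general
fibre is smooth, $v\ne0$ and the constant $g_0$ is non-zero. Hence $f$ is
smooth along the section $\sigma=\{y=z=0\}$, and the normal bundle of
$\sigma$ is $\omega_f^{-1}|_\sigma=\OO(-a)$. The tangent $z=0$ has fourth
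order contact with the general fibre, so $\sigma$ is a section of
\emph{hyperflexes}.

Take a deformation of the pair over $R=\CC[[s]]$. Formally along $\sigma$, in
the chart $x=1$ of a local basis, the fibres are graphs $z=z(t,s,y)$. The
Hessian cuts out the divisor of $\varphi=\partial^2z/\partial y^2$. For $s=0$
the function $z$ is $vy^4$ times a unit, so
\begin{equation}\label{hess}
 \varphi|_{s=0}=vy^2\cdot\mbox{unit}.
\end{equation}
Let $U=\{v\ne0\}\subset\PP^1$. The part of the Hessian divisor over $U$ that
is supported on $\sigma$ is then a finite flat double cover $H$ of
$U\times\operatorname{Spf}R$. Locally it has an equation $y^2+h_1y+h_0=0$
with $h_0\equiv h_1\equiv0 \pmod s$.

If $n\equiv0,7\pmod 8$, write $n=8a-\beta$ with $\beta\in\{0,1\}$, and call
the type $(a,2a,5a-\beta)$ \emph{exceptional}. It is of type (III), since
$a\ge2$. By (\ref{bound}) it is the only type with $\alpha,\beta\ge0$ whose
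first entry is at most $a$.

\begin{prop}\label{open}
The exceptional stratum is open in $\cQ$.
\end{prop}

\begin{proof}
It suffices to show that $\sigma$ lifts to a formal section in every
deformation over $R$. Such a section gives, by Grothendieck's existence
theorem, a quotient line bundle of $V$ of degree $a$ over $\PP^1_R$. Then the
generic type has first entry at most $a$, so it is exceptional.

Let $\delta=h_1^2-4h_0$ be the discriminant of $H$. It is a section of
$(\det\OO_H)^{-2}$. For $s=0$ this bundle is the square of the normal bundle
of $\sigma$. So if $\delta\ne0$, the coefficient of the lowest power of $s$
in $\delta$ is a non-zero section $\delta_*$ of $\OO(-2a)$ over $U$.

If $\beta=1$, we examine $\delta$ at the simple zero of $v$, say $t=0$. Write
$\varphi=\sum\varphi_jy^j$ with $\varphi_j\in\CC[[t,s]]$. By (\ref{hess}),
$\varphi_0$ and $\varphi_1$ vanish modulo $s$, and $\varphi_2(t,0)$ is $t$
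times a unit. A substitution $y\mapsto y+s^k\nu(t)$ changes $\varphi_1$ by
$2s^k\nu\varphi_2$ modulo $s^{k+1}$. By successive substitutions of this kind
we can achieve that $\varphi_1$ does not depend on $t$.

Over $\CC((t))[[s]]$ we have $\varphi=(y^2+h_1y+h_0)(u_0+u_1y+\cdots)$ with
$u_0\equiv\varphi_2\pmod s$. Thus $\varphi_0=h_0u_0$ and
$\varphi_1=h_1u_0+h_0u_1$, and
\[ u_0^2\,\delta=(\varphi_1-h_0u_1)^2-4\varphi_0u_0
   =\varphi_1^2-\varphi_0\psi,\qquad \psi\equiv4\varphi_2\pmod s . \]
If $\varphi_1\ne0$, the lowest coefficient of $\varphi_1^2$ with respect to
$s$ is a non-zero constant. If $\varphi_0\ne0$, that of $\varphi_0\psi$ is a
non-zero element of $t\,\CC[[t]]$. These cannot cancel. Consequently
$\delta_*$ has at most a double pole at $t=0$, and $\delta=0$ implies
$\varphi_0=\varphi_1=0$.

For both values of $\beta$, therefore, $\delta_*$ would be a global section
of $\OO(2\beta-2a)$. Since $a\ge2$, we conclude that $\delta=0$. So $H$ is
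twice a section, which lifts $\sigma$ over $U$. If $\beta=1$, this section is
$y=0$ in the coordinates chosen at $t=0$, so it extends over that point.
\end{proof}

\begin{prop}\label{closed}
The exceptional stratum is a connected component of $\cM$.
\end{prop}

\begin{proof}
It is open by Propositions~\ref{compare} and \ref{open}. Let $S_0$ be a limit
of surfaces $S_s$ of exceptional type. Because of the section $\sigma$,
Lemma~\ref{limit} applies. For general fixed $t$, the fibres $C_s$ of $f$
over $(t,s)$ form a smooth family of curves of genus three. For $s\ne0$ the
hyperflex $P_s\in C_s$ satisfies $4P_s\sim K_{C_s}$ and $h^0(2P_s)=1$. The
parity of a theta characteristic is constant in families \cite{Mu}, so $2P_0$
is an odd theta characteristic of $C_0$. On a hyperelliptic curve of genus
three, $4P_0\sim K$ forces $P_0$ to be a Weierstrass point, and then
$h^0(2P_0)=2$. Hence $C_0$ is not hyperelliptic.

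So we have the pair $(V,F)$ constructed after Lemma~\ref{limit}. By
Lemma~\ref{types} its special type has $\alpha,\beta\ge0$, and by
semicontinuity its first entry is at most $a$. It is therefore exceptional.
Then $f_*\omega_{S_0}=V_0(-2)$ is globally generated and has a positive
summand. Hence the canonical map of $S_0$ is birational, and $S_0$ belongs to
the exceptional stratum.
\end{proof}

\section{Deformations that change the type}\label{change}

We say that a stratum \emph{can be left} if it meets the closure of another
stratum. For a stratum that is dense in a component, this can happen only at
special points.

\subsection{A fourfold line}

\begin{prop}\label{fourfold}
A stratum of type {\rm(III)} with $\alpha\ge1$ can be left.
\end{prop}

\begin{proof}
Let $V_s$ be the bundle with basis $x,y,z$ over the $t$-line and basis
$t^ax$, $t^by$, $t^{c-1}(tz-sx)$ at infinity. Then $V_0$ has type $(a,b,c)$.
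For $s\ne0$ the section $tz-sx$ of $V_s(1-c)$ has no zero, so
$V_s\cong\OO(a+1)\oplus\OO(b)\oplus\OO(c-1)$.

As $\alpha\ge1$, the bundle $\Sym^3V_0(c-1-n)$ is globally generated and has
no $H^1$. So a general section $G_0$ of it extends to sections $G_s$ for $s$
near $0$. With a general $v\in H^0(\OO(\beta))$ put
\[ F_s=(tz-sx)\,G_s+vy^4 . \]
By Bertini's theorem $\{F_0=0\}$ is smooth outside $y=0$, and the curve
$y=tzG_0=0$ is nodal. By Lemma~\ref{nodes} the pair $(V_0,F_0)$ is
admissible, and hence so are its neighbours.
\end{proof}

\subsection{Four collinear hyperflexes}

It remains to treat the types
\begin{equation}\label{rest}
 (a,b,c)=(a,2a,5a-\beta),\qquad 2\le\beta\le a ,
\end{equation}
which include type (II). A smooth quartic $L_1L_2L_3L_4=M^4$, with linear
forms $L_i$ and $M$, has four hyperflexes on the line $M=0$. We shall find a
surface on which $\sigma$ is one of four such hyperflexes. Then we deform it
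so that $\sigma$ can no longer be separated from the other three.

We regard four lines as a subscheme $Z$ of length four of the dual plane.
Their product is the norm, from $Z$, of the universal linear form; it is
defined up to a scalar. Let $W$ be the variety of pairs $(Z,\Pi)$, where
$\Pi$ is a non-zero multiple of this norm. It is a $\CC^*$-bundle over the
Hilbert scheme of four points, so it is smooth \cite{Fo}.

The first step is a local model. We use the affine chart of the dual plane
formed by the lines $M+\lambda x+\mu y$, and we put
\[ D=t^2-256s^3 . \]

\begin{lemma}\label{model}
The $2\times2$ minors of
\[ \begin{pmatrix} \lambda+4s & \mu+3t & -16s\\
   t/4 & \lambda^2-8s\lambda+48s^2 & \mu-t \end{pmatrix} \]
define a scheme $Z^*$ which is finite and flat of degree four over
$\CC[t,s]$. It satisfies $\Nm(M+\lambda x+\mu y)\equiv M^4 \pmod D$.
\end{lemma}

\begin{proof}
The minors express $\lambda\mu$, $\mu^2$ and $\lambda^3$ through
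$1,\lambda,\lambda^2,\mu$, and these four elements generate the coordinate
ring as a module. We have the identity
\[ (\lambda+4s)^2(\lambda^2-8s\lambda+48s^2)=\lambda^4+256s^3(\lambda+3s). \]
So where $\lambda+4s$ is invertible, the equations are equivalent to
\[ \mu=\frac{t\lambda}{\lambda+4s},\qquad \lambda^4=D\,(\lambda+3s). \]
This applies whenever $st\ne0$, by the equation $(\lambda+4s)(\mu-t)=-4st$.
Hence the general fibre has length four, and the module is free. Over a
general point of the irreducible curve $D=0$ both $\lambda$ and $\mu$ are
nilpotent, which gives the congruence.
\end{proof}

Next we construct the surface. Let $V_0$ have type (\ref{rest}), and put
\[ M=z+3ty . \]
This is a nowhere vanishing section of $V_0(1-2a)$. Consider the triple cover
$\xi^3=p\xi+q$ of $\PP^1$ inside the total space of $\OO(a)$, and on it the
linear form $\ell=tx+4t\xi y+rz$, where
\[ p=t^3\tilde p,\qquad q=t+t^3\tilde q,\qquad
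   r=\xi+t^3(r_0+r_1\xi+r_2\xi^2). \]
The polynomials $\tilde p,\tilde q,r_0,r_1,r_2$ in $t$ are our
\emph{parameters}. They are subject only to
\[ \deg p\le 2a,\qquad \deg q\le3a,\qquad \deg(t^3r_i)\le c+1-(i+1)a . \]
Since $a\ge2$ and $c\ge4a$, each of these bounds is at least $3$. So the
values of $p$, $q$ and $r$ at any point $t\ne0$, including infinity, can be
prescribed freely. The bounds make $\ell$ a section of the pull-back of
$V_0(1-a)$.

Over $t=0$ the cover is smooth with local parameter $\xi$, and
\begin{equation}\label{orders}
 t=\xi^3(1+O(\xi^6)),\qquad r=\xi(1+O(\xi^8)).
\end{equation}
So $\xi$ divides $\ell$ there, and $G=\Nm(\ell)/t$ is regular. Replacing $r$
by $\xi$ changes $\ell/\xi$ by $O(\xi^8)$, and hence $G$ by a multiple of
$t^3$. From $\Nm(A+B\xi)=A^3-pAB^2+qB^3$ we obtain
\begin{equation}\label{G}
 G\equiv t^2x^3+(z+4ty)^3+t^2\tilde q\,z^3 \pmod{t^3}.
\end{equation}
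Thus $\Pi_0=zG$ is a nowhere vanishing section of $\Sym^4V_0(2-n)$, and
$\Pi_0\equiv M^4\pmod{t^2}$. Choose a section $w$ of $\OO(\beta-2)$ with
simple zeros and with $w\equiv1\pmod{t^2}$. For instance, take $w=1$ if
$\beta\le3$ and $w=1+t^{\beta-2}$ otherwise. Then
\[ F_0=\frac{\Pi_0-wM^4}{t^2} \]
is a section of $\Sym^4V_0(-n)$ of the form (\ref{hf}).

\begin{lemma}\label{admissible}
For general parameters the pair $(V_0,F_0)$ is admissible.
\end{lemma}

\begin{proof}
\emph{Points with $t=0$.} We have
\[ z(z+4ty)^3-(z+3ty)^4=-t^2y^2\,(6z^2+44tyz+81t^2y^2). \]
By (\ref{G}), the fibre over $t=0$ is $z(x^3-6y^2z+\kappa z^3)=0$, and
$\kappa\ne0$ for general $\tilde q$. Its only singular point is $(0:1:0)$.
The coefficient of $y^3$ in $G$ is $64t^2q\equiv64t^3\pmod{t^5}$. So the
quadratic part of $F_0$ at this point is $-(6z^2+44tz+81t^2)$, which has rank
two. The point is therefore of type $A_k$, once we know that the
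singularities over $t\ne0$ are finite in number.

\emph{Points with $t\ne0$ and $M\ne0$.} If $w\ne0$ at such a point of the
surface, then $zG\ne0$. So $\ell$ is a unit in the three-dimensional algebra
over that point. Varying $r$ in the direction of this unit changes $G$ to
first order. Hence the universal surface over the parameter space is smooth
at these points, and by generic smoothness so is its general member. Over a
zero of $w$, the triple cover is unramified for general parameters, so
$\Pi_0$ is locally a product of four linear forms. Where only one of them
vanishes, the fibre is smooth. Where two of them vanish,
$d(t^2F_0)=-M^4dw\ne0$.

\emph{Points with $t\ne0$ and $M=0$.} By Lemma~\ref{nodes} it suffices to
show that the curve $M=zG=0$ is nodal over $t\ne0$. It is the disjoint union
of $\sigma$ and the curve $\Nm(x+\rho)=0$ in the chart $z=1$, where
\[ \rho=(r-\tfrac43\xi)/t=\rho_0+\rho_1\xi+\rho_2\xi^2 . \]
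The discriminant of this cubic in $x$ is $I^2J$, with
\[ I=\rho_1^3-p\rho_1\rho_2^2-q\rho_2^3,\qquad J=4p^3-27q^2 . \]
The values of $(p,q,\rho_1,\rho_2)$ can be prescribed freely, and the
hypersurface $IJ=0$ in $\CC^4$ is reduced. So for general parameters $IJ$ has
only simple zeros on $\PP^1\setminus\{0\}$. At a zero of $J$ the discriminant
has a simple zero, and the curve is smooth. At a zero of $I$ the three roots
are holomorphic in $t$, and just one of their differences vanishes, to first
order. This is a node.
\end{proof}

\begin{lemma}\label{jet}
The line $z$ and the three lines $\ell$ form a family $Z_0$ of length four
subschemes, flat over the product of $\PP^1$ with the parameter space. In the
basis $x,y,M$, its restriction to $t^2=0$ equals the restriction of $Z^*$ to
$s=t^2=0$.
\end{lemma}

\begin{proof}
Over $t\ne0$ the form $\ell/t=x+4\xi y+(r/t)z$ embeds the triple cover in the
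dual plane, disjointly from the point $z$. Near $t=0$ write the lines as
$z+\lambda x+\mu'y$, so that $\mu'=\mu+3t$. Let $A$ be the algebra of the
triple cover. As elements of $\OO\times A$, the coordinates of our four lines
are $\lambda=(0,t/r)$ and $\mu'=(0,4t\xi/r)$. By (\ref{orders}),
\[ t/r=\xi^2(1+O(\xi^6)),\qquad 4t\xi/r=4t(1+O(\xi^8)). \]
So $\lambda,\mu',\lambda^2$ have orders $2,3,4$ in $\xi$, and they form a
basis of $0\times\xi^2A$. The algebra generated by $\lambda$ and $\mu'$ is
therefore $\OO\cdot1\oplus(0\times\xi^2A)$, which is free of rank four. It
defines $Z_0$.

For $s=0$ the equations of $Z^*$ are
\[ \lambda^3-t\mu'/4,\qquad \lambda(\mu'-4t),\qquad \mu'(\mu'-4t). \]
On $Z_0$ all three take values in $0\times\xi^8A\subset t^2\OO_{Z_0}$. So
modulo $t^2$ one scheme is contained in the other. Both are flat of degree
four, so they are equal.
\end{proof}

\begin{prop}\label{collinear}
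The strata of the types {\rm(\ref{rest})} can be left.
\end{prop}

\begin{proof}
Fix general parameters. We construct a formal deformation $(V,M,Z,\Pi)$ of
$(V_0,M,Z_0,\Pi_0)$ over $R=\CC[[s]]$. Here $M$ is a section of $V(1-2a)$,
$\Pi$ is a section of $\Sym^4V(2-n)$, and $(Z,\Pi)$ lies fibrewise in $W$.
Over the $t$-line we keep $V$ trivial with basis $x,y,M$, and we require
\begin{equation}\label{cond}
 (Z,\Pi)=(Z^*,\,wM^4)\quad\mbox{on the divisor } D=0 .
\end{equation}
By Lemma~\ref{model} the right side lies in $W$. By Lemma~\ref{jet} and
(\ref{G}) the condition holds for $s=0$.

The pair $(Z_0,\Pi_0)$ is a section of a bundle with fibre $W$ over $\PP^1$.
Let $\cT$ be the vertical tangent bundle along this section. Let
$\mathfrak g$ be the bundle of endomorphisms of $V_0$ that annihilate $M$,
and let $\overline\cT$ be the cokernel of the action $\mathfrak g\to\cT$.

Suppose the deformation is given modulo $s^k$. Since $W$ is smooth, it
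extends modulo $s^{k+1}$ over the $t$-line, subject to (\ref{cond}), and also
over $\PP^1\setminus\{0\}$. On the overlap we can identify the two extensions
of $(V,M)$, with an ambiguity in $\mathfrak g$. The two extensions of
$(Z,\Pi)$ then differ by a section of $\cT$. We may alter each of them by a
section of $\cT$ on its own chart, provided that this section is divisible by
$t^2$ on the $t$-line. So the obstruction to gluing lies in
$H^1(\overline\cT(-2))$.

By Lemma~\ref{jet} and (\ref{G}), the restriction of $(Z_0,\Pi_0)$ to $t^2=0$
does not depend on the parameters. So its derivatives with respect to the
parameters are global sections of $\cT(-2)$. We claim that they generate
$\overline\cT$ at a general point $t$. There the four lines are distinct, and
\[ \Pi_0=t^2z\prod_{i=1}^3\Bigl(x+\frac{4\xi_i}{3t}M+\rho(\xi_i)z\Bigr), \]
where the $\xi_i$ are the roots of $\xi^3=p\xi+q$. The action of
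$\mathfrak g$ moves the factor $z$ and the scalar arbitrarily, and it shifts
the three coefficients of $M$ by a common amount. Varying $p$ and $q$ moves
the $\xi_i$ arbitrarily subject to $\sum\xi_i=0$. Varying $r$ moves the
$\rho(\xi_i)$ arbitrarily. This proves the claim. A coherent sheaf on $\PP^1$
which is generically generated by global sections has no $H^1$. So the
obstruction vanishes, and the formal deformation exists.

By (\ref{cond}),
\[ F=\frac{\Pi-wM^4}{D} \]
is a section of $\Sym^4V(-n)$ which deforms $F_0$. By Grothendieck's
existence theorem and Lemma~\ref{admissible}, the pair $(V,F)$ is an
$R$-point of $\cQ$.

Suppose that its generic type is still (\ref{rest}). Then the splitting of
$V_0$ lifts, and $x,y,z$ lift to $x_R,y_R,z_R$. Since $d_2=\beta-2a<0$, the
section $y_R=z_R=0$ consists of flexes with tangent $z_R=0$. On the other
hand, over $\CC((t))[[s]]$ the reduced point $z$ of $Z_0$ lifts to a linear
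factor $L$ of $\Pi$. The point $L=M=0$ is a hyperflex of $F$ which lifts
$\sigma$. So the double cover $H$ of Section~\ref{hyper} is twice this point,
and no other flex lifts $\sigma$. Hence $z_R$ is proportional to $L$.

It follows that $\Pi$ vanishes on the line $z_R=0$, and this identity holds
already over $\CC[[t,s]]$. Modulo $D$ we have $\Pi=wM^4$ with a unit $w$, and
$\CC[[t,s]]/(D)$ is a domain. So $M$ vanishes on the line $z_R=0$ modulo $D$.
For $s=0$ this says that $3ty\equiv0\pmod{t^2}$, which is false. Therefore
the generic type is a different one.
\end{proof}

\section{The moduli space of Castelnuovo surfaces}

\begin{prop}\label{connected}
The union of all strata of $\cQ$ other than the exceptional one is connected.
\end{prop}

\begin{proof}
A stratum that is not dense in a component lies in the closure of another
one. By Propositions~\ref{components}, \ref{fourfold} and \ref{collinear},
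therefore, every stratum that is neither balanced nor exceptional meets the
closure of another stratum. The latter is not exceptional, by
Proposition~\ref{closed}, and it has a smaller value of $c-a$, by
(\ref{semi}). The strata are irreducible, so induction on $c-a$ connects each
of them to the balanced one.
\end{proof}

\begin{prop}\label{topology}
Let $n\equiv0,7\pmod8$. The minimal models of the balanced and of the
exceptional surfaces are homeomorphic if and only if $16$ does not divide
$n$.
\end{prop}

\begin{proof}
For the balanced type $d_0>0$, so the general $X$ is a smooth ample divisor
in $\PP(V)$. By the Lefschetz theorem it is simply connected, and
$K_X=T-2\Gamma$ is primitive. So its intersection form is odd.

For the exceptional type take $F=x^3z+vy^4+uz^4$, where $uv$ has simple
zeros. This surface is smooth and has a section, so its fundamental group is
a quotient of that of any fibre. The fibres over the zeros of $u$ are
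homeomorphic to spheres. Hence the surface is simply connected. If $\beta=1$,
the line $v=z=0$ has degree one on $K_X$, so the form is odd. If $\beta=0$,
then $K_X=4\sigma+(5a-2)\Gamma$ and $\sigma^2=-a$. So the form is even
exactly when $a=n/8$ is even.

The rank and the signature of the form are determined by $K^2$ and $p_g$. The
assertion now follows from Freedman's theorem \cite{Fr}.
\end{proof}

Finally we count the components (III). They correspond to the integral points
$(a,b)$ with $b\le2a$, $n\le4b$ and $3a+2b<n$. These inequalities define a
triangle with vertices $(n/8,n/4)$, $(n/6,n/4)$ and $(n/7,2n/7)$, whose area
is $n^2/1344$. Only $O(n)$ of the points lie on the side $4b=n$. Together
with Propositions~\ref{compare}, \ref{components}, \ref{nonreduced},
\ref{closed}, \ref{connected} and \ref{topology}, this proves our theorem.

\begin{theorem}\label{main}
Let $p_g\ge8$ and $n=p_g+3$, and let $\cC$ be the moduli space of Castelnuovo
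surfaces with geometric genus $p_g$.
\begin{enumerate}
\item[a)] If $p_g\not\equiv4,5\pmod8$, then $\cC$ is connected, and all these
surfaces are deformation equivalent.
\item[b)] If $p_g\equiv4,5\pmod8$, then $\cC$ has two connected components,
and the surfaces form exactly two deformation types. The two types are
homeomorphic if and only if $p_g\not\equiv13\pmod{16}$.
\item[c)] The irreducible components of $\cC$ are unirational. They are:
\begin{itemize}
\item one of dimension $5p_g+18$, for the balanced type;
\item a second one of dimension $5p_g+18$, if $7$ divides $n$;
\item one of dimension $5p_g+17+2(n-3a-2b)$ for each pair of integers $(a,b)$
with $b\le2a$, $n\le4b$ and $3a+2b<n$.
\end{itemize}
Their number is $p_g^2/1344+O(p_g)$.
\item[d)] Let $p_g\ge14$. At a general point of a component, the Kuranishi
space of the canonical model is non-reduced if the component is of the third
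kind with $4b>n$, and it is smooth otherwise.\proved
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} The theorem does not classify the surfaces with
$K^2=3p_g-7$ whose canonical map is not birational. By
Proposition~\ref{closed}, none of them is deformation equivalent to an
exceptional surface. We do not know whether the homeomorphic pairs in b) are
diffeomorphic, as Horikawa's pairs are. The first of them has $p_g=12$ and
$K^2=29$.

\begin{thebibliography}{CHPZ}

\bibitem[AAK]{AAK} A.~Akhmedov, D.~Auroux, L.~Katzarkov, \emph{Canonical
symplectic forms on Horikawa surfaces}, arXiv:2612.00600.

\bibitem[AK]{AK} T.~Ashikaga, K.~Konno, \emph{Algebraic surfaces of general
type with $c_1^2=3p_g-7$}, T\^ohoku Math. J. 42 (1990), 517--536.

\bibitem[Ca]{Ca} F.~Catanese, \emph{Everywhere non reduced moduli spaces},
Invent. Math. 98 (1989), 293--310.

\bibitem[CHPZ]{CHPZ} S.~Coughlan, Y.~Hu, R.~Pignatelli, T.~Zhang,
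\emph{Moduli spaces of threefolds on the Noether line}, arXiv:2409.17847.

\bibitem[Fo]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[Fr]{Fr} M.~Freedman, \emph{The topology of four-dimensional
manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[Gi]{Gi} D.~Gieseker, \emph{Global moduli for surfaces of general
type}, Invent. Math. 43 (1977), 233--282.

\bibitem[Ha]{Ha} J.~Harris, \emph{A bound on the geometric genus of
projective varieties}, Ann. Scuola Norm. Sup. Pisa (4) 8 (1981), 35--68.

\bibitem[Ho1]{Ho1} E.~Horikawa, \emph{On deformations of quintic surfaces},
Invent. Math. 31 (1975), 43--85.

\bibitem[Ho2]{Ho2} E.~Horikawa, \emph{Algebraic surfaces of general type with
small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem[Mi]{Mi} R.~Miranda, \emph{On canonical surfaces of general type with
$K^2=3\chi-10$}, Math. Z. 198 (1988), 83--93.

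\bibitem[Mu]{Mu} D.~Mumford, \emph{Theta characteristics of an algebraic
curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem[Re]{Re} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv.
Stud. Pure Math. 1 (1983), 131--180.

\end{thebibliography}

\end{document}
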